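# Crossover times of the magnetization in the critical Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equilibrium mean-squared deviation of the magnetization, $\mathrm{MSD}_M(t)$, in the critical Ising model with single spin-flip dynamics. Liu, Vatansever, Barkema, and Fytas reported that it leaves ordinary diffusion at a time $L^{z_1}$, with a new exponent $z_1=0.45(5)$ in two dimensions and $z_1=1.35(2)$ in three. We prove that this crossover occurs at a time of order one in every dimension $d\ge2$, so that $z_1=0$. In two dimensions we determine the size dependence at all times: up to constant factors, $\mathrm{MSD}_M(t)$ equals $L^2\min\{g(t),L^{7/4}\}$, where $g$ does not depend on $L$ and grows at most as $t^{7/8}$. If either the anomalous exponent $\alpha$ or the saturation exponent $z_2$ exists, then both do, and $\alpha z_2=7/4$. This excludes the conjectured pair $\alpha=3/4$, $z_2=13/6$. A run of length $T$ contains at most $O(1+T/L^2)$ effectively independent measurements of the magnetization.

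## I. Introduction

At a critical point, the relaxation time of a system of linear size $L$ is expected to grow as $L^z$ [1]. For the Ising model with local dynamics, numerical work gives $z=2.1665(12)$ in two dimensions [2] and $z=2.0245(15)$ in three [3]. Much less has been proved. Lubetzky and Sly [4] showed that the inverse spectral gap in two dimensions is at most polynomial in $L$. Masaoka, Soejima, and Watanabe [5] showed that it is at least of order $(L/\ln L)^2$.

A finer probe is the diffusion of the total magnetization $M$, which is anomalous at criticality [6]. Zhong *et al.* [7] assumed a single power law $t^\alpha$ between $t\sim1$ and $t\sim L^z$, obtained $\alpha=\gamma/(\nu z)$, and supported this by simulations. Liu *et al.* [8] later proposed a different picture, with two size-dependent crossovers. In it, diffusion is ordinary up to $\tau_1\sim L^{z_1}$ and anomalous up to $\tau_2\sim L^{z_2}$, and $\tau_1$ sets the spacing of independent measurements. A similar $z_1$ was then reported for the three-state Potts model [9].

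In this paper we decide between the two pictures by proof. The first crossover is microscopic in every dimension. In two dimensions we also establish a finite-size scaling form valid at all times, without assuming any power law. The main step compares systems of different sizes. If the magnetization is slow on one torus, we construct a slow observable of bounded support, and use it to show that the magnetization is slow on every other torus.

Section II defines the model and collects the tools. Section III contains the theorems and their proofs. Section IV discusses what they imply and what remains open.

## II. Model and Analytical Details

We take $\mathcal H=-\sum_{\langle x,y\rangle}\sigma_x\sigma_y$ on the torus $(\mathbb Z/L\mathbb Z)^d$ at the critical inverse temperature $\beta$, with $d\ge2$, $L\ge20$, and $N=L^d$. Time is continuous. The spin at $x$ flips at the Metropolis rate $c_x=\min\{1,e^{-\beta\Delta_x\mathcal H}\}$ or at the heat-bath rate $c_x=(1+e^{\beta\Delta_x\mathcal H})^{-1}$. All theorems hold for both. The generator is $-\mathcal A$, where
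$$\mathcal Ah(\sigma)=\sum_xc_x(\sigma)\,[h(\sigma)-h(\sigma^x)]$$
and $\sigma^x$ is $\sigma$ with the spin at $x$ flipped.

We write $(h,u)=\langle hu\rangle$ and $\|h\|^2=(h,h)$. Positive constants $c,C$ may change from line to line but do not depend on $L$ or $t$, and $\asymp$ means equality up to such factors. Let $B_r(x)$ be the cube of radius $r$ around $x$, and set
$$B_r=B_r(0),\qquad M_r=\sum_{x\in B_r}\sigma_x,\qquad \chi_L(r)=\sum_{x\in B_r}\langle\sigma_0\sigma_x\rangle .$$
The measure in a region $\Lambda$ with boundary spins $\zeta$ is $\langle\cdot\rangle^\zeta_\Lambda$. The conditional expectation given the spins outside $\Lambda$ is $E_\Lambda$. The odd part of $h$ is $h^o(\sigma)=[h(\sigma)-h(-\sigma)]/2$, and $h_+=\max\{h,0\}$.

For heat-bath rates, $\mathcal A$ equals $K=\sum_x(1-E_x)$. We put $\mathcal E(h,u)=(h,Ku)$ and $\mathcal E(h)=\mathcal E(h,h)$. For Metropolis rates, $K\le\mathcal A\le2K$ as quadratic forms. We use the standard consequences of ferromagnetism freely [10]: the FKG inequality, monotonicity in the boundary condition, and the fact that $E_\Lambda$ and $e^{-tK}$ preserve increasing functions.

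Our basic tool is the seminorm
$$[h]_t^2=\min_u\{\|h-u\|^2+t\,\mathcal E(u)\}=\Big(h,\frac{tK}{1+tK}\,h\Big).\tag{1}$$
The minimizer is $u=(1+tK)^{-1}h$. Clearly $[h]_t\le\|h\|$ and $[h]_t^2\le t\,\mathcal E(h)$. The associated bilinear form is $t\,\mathcal E(h,(1+tK)^{-1}u)$. It is nonnegative when $h$ and $u$ are increasing, because $\mathcal E$ is a sum of single-site conditional covariances. Hence
$$[h]_t\le[h+u]_t\qquad\text{for increasing }h,u.\tag{2}$$

In two dimensions we use the Edwards–Sokal coupling with the Fortuin–Kasteleyn (FK) bond model [10], and two published results.

**(i)** $\langle\sigma_0\rangle^+_{B_r}\asymp r^{-1/8}$ [11].

**(ii)** Critical FK crossing probabilities of rectangles with bounded aspect ratio are bounded away from $0$ and $1$, uniformly in size and boundary condition [12, Theorem 1]. By FKG and duality, the same holds for open circuits in annuli and for open crossings of annuli.

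By (i), $|E_{B_j(x)}\sigma_x|\le Cj^{-1/8}$. Conditioning outside two separated boxes then gives $\langle\sigma_0\sigma_x\rangle\le C|x|^{-1/4}$, so
$$\chi_L(r)\le Cr^{7/4}.\tag{3}$$
Let $w_x=\sigma_x-E_{B_j(x)}\sigma_x$. Then $(w_x,w_y)=0$ if $|x-y|_\infty>2j+1$. In all cases $(w_x,w_y)\le\langle\sigma_x\sigma_y\rangle+Cj^{-1/4}$, since FKG gives the cross terms a favorable sign. For every set $S$ of sites, therefore,
$$\Big\|\sum_{x\in S}\big(\sigma_x-E_{B_j(x)}\sigma_x\big)\Big\|^2\le C|S|\,j^{7/4}.\tag{4}$$

Next consider $B_{4r}$ with arbitrary boundary spins. The bonds follow the wired FK measure, conditioned on the decreasing event that no open path joins opposite boundary spins. They are thus dominated by the wired measure. Let $U$ be the set of sites not connected to the boundary. Given the boundary clusters, the model on $U$ has free boundary conditions. Applying (ii) twice gives:

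**(iii)** With probability at least $c$, $U\supset B_{2r}$. Given any such $U$, with probability at least $c$ an open circuit in $B_{2r}\setminus B_r$ surrounds $B_r$.

The sign of that circuit is symmetric. So the annulus contains a circuit of plus spins with probability at least $c$, and likewise a circuit of minus spins. Conditioning on the outermost plus circuit and using (i), we obtain
$$\langle(M_r)_+\rangle^\zeta_{B_{4r}}\ge c\,r^{15/8}\qquad\text{for every }\zeta.\tag{5}$$
Together, Eqs. (3) and (5) give $\langle M^2\rangle\asymp L^{15/4}$ on the torus.

## III. Results and Analysis

The observables are
$$\mathrm{MSD}_M(t)=\langle(M(t)-M(0))^2\rangle=2\big(M,(1-e^{-t\mathcal A})M\big)$$
and the normalized autocorrelation $\hat C_M(t)=1-\mathrm{MSD}_M(t)/(2\langle M^2\rangle)$. We set
$$g_L(t)=\mathrm{MSD}_M(t)/N,\qquad k_L(t)=[M]_t^2/N.$$
Since $y/(1+y)\le1-e^{-y}\le2y/(1+y)$ and $K\le\mathcal A\le2K$, Eq. (1) gives $g_L\asymp k_L$.

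### A. The first crossover

Let $f_L=\langle c_0\rangle\ge c$ be the mean flip rate. Ordinary diffusion means $g_L(t)=4f_Lt$.

**Theorem 1.** *In every dimension $d\ge2$:*

*(a) For all $t>0$,*
$$1-Ct\le\frac{g_L(t)}{4f_Lt}\le1-c\min\{t,1\}.$$

*(b) The limit $g(t)=\lim_{L\to\infty}g_L(t)$ exists.*

*(c) For $t\ge1$, $g_L(t)\le C\chi_L(\sqrt t)$.*

By (a), the relative deficit from ordinary diffusion reaches any small level $\delta$ at a time $\tau_1\asymp\delta$, uniformly in $L$. Thus $z_1=0$.

*Proof of (a) and (b).* We have $(M,\mathcal AM)=2f_LN$. The spectral theorem gives
$$g_L(t)=4f_L\int\frac{1-e^{-\lambda t}}{\lambda}\,d\mu_L(\lambda),\tag{6}$$
where $\mu_L$ is a probability measure on $[0,\infty)$. By translation invariance, its moments are
$$m_k=\frac{(M,\mathcal A^{k+1}M)}{2f_LN}=\frac1{4f_L}\sum_y\big\langle c_0\,\nabla M\,\nabla(\mathcal A^k\sigma_y)\big\rangle ,$$
where $\nabla h=h(\sigma^0)-h(\sigma)$. Only sites $y$ within distance $k$ of the origin contribute. Acting on a function of $n$ spins, $\mathcal A$ produces at most $n$ terms. Each has at most twice the sup norm and depends on at most $n+2d$ spins. Hence $|\mathcal A^k\sigma_y|\le(4d)^kk!$ and $m_k\le C^kk!$.

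To bound $m_1$ below, let $h=\mathcal AM=2\sum_x\sigma_xc_x$. The function $(1-E_0)h$ involves only spins within graph distance two of the origin, and it is the same for all $L$. If it vanished identically, no flip would change $h$, so $h$ would be constant. But $h$ is positive on the all-plus configuration and negative on the all-minus one. Every local pattern has probability at least $c$, so $\|(1-E_0)h\|^2\ge c$.

For sites at mutual distance at least three, the projections $(1-E_x)h$ are orthogonal. Bessel's inequality gives $\|h\|^2\ge cN$, that is, $m_1\ge c$. The Paley–Zygmund inequality then yields
$$\mu_L([m_1/2,\infty))\ge m_1^2/(4m_2)\ge c.$$
Part (a) follows from Eq. (6) and $1-y/2\le(1-e^{-y})/y\le1-c\min\{y,1\}$.

The critical Gibbs state is unique, by (i) for $d=2$ and by Ref. [13] for $d\ge3$. Expectations of local functions therefore converge, and so do $f_L$ and each $m_k$. The bound $m_k\le C^kk!$ makes the limiting moment problem determinate. Thus $\mu_L$ converges weakly, which proves (b). ∎

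If a unit of time consists of $N$ discrete attempts, as in Ref. [8], then $e^{-\lambda t}$ in Eq. (6) becomes $(1-\lambda/N)^{Nt}$. The limit $g$ is unchanged, so the conclusion $z_1=0$ applies there too.

*Proof of (c).* We adapt the polynomial method of Gosset and Huang [14], which also underlies Ref. [5]. Color the sites with $q=2d+1$ colors so that neighbors differ. Let $W$ be the product of all the projections $E_x$, taken color by color, and let $Q=W^*W$. For every $v$,
$$\mathcal E(Wv)\le4d^2\,(v,(1-Q)v),\qquad\|v-Wv\|^2\le q\,(v,(1-Q)v).\tag{7}$$
The first inequality is the detectability lemma [15], as each $E_x$ commutes with all but $2d$ others. The second follows by telescoping over the $q$ colors.

Fix an integer $n$ with $2\le n\le L$. Let $w$ be a polynomial of degree at most $2n$ with $w(1)=0$. In $Q^j\sigma_y$, only projections within distance $2qj$ of $y$ act nontrivially. They are self-adjoint and fix $\sigma_x$ if $x$ is farther away. Hence $(\sigma_x,w(Q)\sigma_y)=0$ at distances above $4qn$. Partition the torus into boxes with sides between $n/2$ and $n$. Each box is coupled to boundedly many others, so Cauchy–Schwarz gives
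$$|(M,w(Q)M)|\le CN\chi_L(n)\max_{[0,1]}|w|.\tag{8}$$

Take the Fejér polynomial
$$P(\cos\theta)=\Big(\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\Big)^2 .$$
It has degree $n-1$ and $P(1)=1$. On $[0,1]$ it satisfies $0\le P\le1$ and $(1-\lambda)P(\lambda)\le2/n^2$. Put $u=WP(Q)M$, and apply Eq. (8) to $(1-P)^2$ and to $(1-\lambda)P^2$. With Eq. (7), this gives
$$\|M-u\|^2+n^2\mathcal E(u)\le CN\chi_L(n).$$
Choosing $n=\lfloor\sqrt t\rfloor$ proves (c) for $4\le t\le L^2$. For smaller $t$ use $g_L\le4t$, and for larger $t$ use $g_L\le2\chi_L(L)$. ∎

### B. All times in two dimensions

**Theorem 2.** *Let $d=2$. For all $t>0$ and $L\ge20$,*
$$\mathrm{MSD}_M(t)\asymp L^2\min\{g(t),\,L^{7/4}\}.\tag{9}$$
*There is $a>0$ such that $ct^a\le g(t)\le Ct^{7/8}$ for $t\ge1$.*

The proof needs two equilibrium lemmas. The first says that an increasing function correlated with an enclosed spin must also respond to a distant boundary.

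**Lemma 1.** *Let $\ell\ge2$, $B_{2\ell}(x)\subset B_{R/2}$, and $R\le\kappa\ell$. Let $\rho$ be an increasing function of the spins in $B_R\setminus B_{2\ell}(x)$. On $B_R$ with any boundary spins, or on a larger torus,*
$$\mathrm{Cov}(\sigma_x,\rho)\le C_\kappa\,\ell^{-1/8}\langle\rho^o\rangle^+_{B_R}.$$

*Proof.* Let $V=B_R\setminus B_\ell(x)$. The function $E_V\rho$ takes values in an interval of length $\langle\rho\rangle_V^+-\langle\rho\rangle_V^-=2\langle\rho^o\rangle_V^+$. It does not depend on the spins in $B_{\ell-1}(x)$. Therefore
$$\mathrm{Cov}(\sigma_x,\rho)=\mathrm{Cov}\big(E_{B_{\ell-1}(x)}\sigma_x,\,E_V\rho\big)\le C\ell^{-1/8}\langle\rho^o\rangle_V^+.$$

It remains to show $\langle\rho^o\rangle^+_{B_R}\ge c_\kappa\langle\rho^o\rangle^+_V$. Work in $B_R$ with plus boundary. Given the bonds, $\rho^o$ has nonnegative mean, because it is odd and increasing and all unattached clusters have symmetric signs.

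Let $\Gamma$ be the innermost open circuit surrounding $B_\ell(x)$ in $B_{2\ell}(x)\setminus B_\ell(x)$. Let $J$ be the event that $\Gamma$ exists and is connected to the boundary of $B_R$. By (ii) and FKG, $\Pr(J)\ge c_\kappa$.

Condition on $\Gamma$ and on its sign being plus, as $J$ requires. Outside $\Gamma$ we then have the Ising model with plus boundary on a subset of $V$, so $\rho^o$ has mean at least $\langle\rho^o\rangle_V^+$. The probability of $J$ given the spins is increasing in them. FKG thus gives
$$\langle\rho^o1_J\rangle\ge\Pr(J)\,\langle\rho^o\rangle_V^+.$$
The complement of $J$ is a bond event and contributes a nonnegative amount. ∎

The second lemma is a Harnack-type inequality. Seen from a distance, an odd increasing observable responds at least as strongly as a suitable multiple of one spin.

**Lemma 2.** *Let $r\ge6$ and $R=4r$. Let $F$ be an odd increasing function of the spins in $B_r$. Then*
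$$E_{B_R}F-c\,r^{1/8}\langle F\rangle^+_{B_R}\,E_{B_R}\sigma_0$$
*is increasing.*

*Proof.* Take boundary conditions $\zeta\le\zeta'$ on $B_R$. Let $\rho$ be the density of the $\zeta'$ measure with respect to the $\zeta$ measure, both restricted to $B_r$. It is a conditional expectation of an increasing function, hence increasing. By the Markov property it depends only on the outermost layer of $B_r$. Every function $h$ of the spins in $B_r$ satisfies
$$\langle h\rangle^{\zeta'}-\langle h\rangle^\zeta=\mathrm{Cov}^\zeta(h,\rho).$$
Lemma 1 with $\ell=\lfloor r/3\rfloor$ gives $\mathrm{Cov}^\zeta(\sigma_0,\rho)\le Cr^{-1/8}\langle\rho^o\rangle^+_{B_R}$. It therefore suffices to prove
$$\mathrm{Cov}^\zeta(F,\rho)\ge c\,\langle F\rangle^+_{B_R}\langle\rho^o\rangle^+_{B_R}.\tag{10}$$

Give each edge the value $e_{xy}=0$ if it is closed, and $e_{xy}=\sigma_x=\sigma_y$ if it is open. The joint weight of spins and edges is a product of one-edge weights and factors $1\{e_{xy}\sigma_x\ge0\}$. Each factor satisfies the FKG lattice condition, so the joint law does too.

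We now follow the usual martingale proof of positive correlations. Reveal, one at a time, the edges touching the boundary or a site already known to be connected to it. At each step, the conditional means of $F$ and $\rho$ are both nondecreasing in the revealed value. Their increments thus have nonnegative covariance. Hence $\mathrm{Cov}^\zeta(F,\rho)$ is at least the expected conditional covariance left at the end.

That remaining covariance is nonnegative by FKG. By (iii), with probability at least $c$ the unexplored set $U$ contains $B_{2r}$. In this case the remaining covariance equals $\langle F\rho^o\rangle_U^{\rm free}$, since $F$ is odd.

Given the bonds in $U$, both $F$ and $\rho^o$ are odd increasing functions of independent cluster signs. Their product therefore has nonnegative mean. With probability at least $c$, an open circuit surrounds $B_r$ in $B_{2r}\setminus B_r$. Condition on the outermost one and on its sign. Since $F\rho^o$ is even, we may take the sign to be plus. In the interior $I$ of the circuit, FKG and monotonicity give
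$$\langle F\rho^o\rangle^+_I\ge\langle F\rangle^+_I\langle\rho^o\rangle^+_I\ge\langle F\rangle^+_{B_R}\langle\rho^o\rangle^+_{B_R}.$$
This proves Eq. (10). ∎

We can now compare two system sizes at the same time $t$.

**Proposition.** *There are constants $\varepsilon,s_0,C>0$ such that, for all $t>0$, all integers $s\ge s_0$, and all $L,L'\ge100s$,*
$$k_L(t)\le\varepsilon s^{7/4}\quad\Longrightarrow\quad k_{L'}(t)\le Cs^{7/4}.$$

*Proof.* **Step 1: a slow domain with minus boundary.** On the torus of side $L$, the matrix $(\sigma_x,tK(1+tK)^{-1}\sigma_y)$ has nonnegative entries and row sums $k_L(t)$. Hence $[M_s]_t^2\le9\varepsilon s^{15/4}$. Let $u$ be the minimizer in Eq. (1) for $M_s$.

By (iii), with probability at least $c$ a circuit of minus spins surrounds $B_{4s}$ in $B_{8s}\setminus B_{4s}$. Let $D$ be the interior of the outermost one. Given $D$ and the spins outside it, the spins in $D$ follow $\langle\cdot\rangle_D^-$. We mark the norm, Dirichlet form, and heat-bath operator of this measure by a subscript $D$. By averaging, there are a choice of $D$ and an outside configuration for which
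$$\|M_s-u\|_D^2+t\,\mathcal E_D(u)\le C\varepsilon s^{15/4}.$$
Fix this $D$. The minimizer of the left side is the increasing function $G=(1+tK_D)^{-1}M_s$. Thus $\|M_s-G\|_D^2\le C\varepsilon s^{15/4}$. For small $\varepsilon$, Eq. (5) gives
$$\|G_+\|_D\ge c\,s^{15/8}.\tag{11}$$

**Step 2: a slow local observable on the other torus.** From now on, work on the torus of side $L'$. Regard $G_+$ as a function of the spins in the fixed set $D$. It is increasing, and the actual spins outside $D$ are at least $-1$. So $KG_+\le K_DG_+$ at every configuration. By convexity of the positive part,
$$KG_+\le1_{\{G>0\}}K_DG=1_{\{G>0\}}\frac{M_s-G}{t}.$$
As in the standard energy estimate for subsolutions, multiply by $G_+$ and average:
$$\|G_+\|^2+t\,\mathcal E(G_+)\le(G_+,M_s).\tag{12}$$
This implies $\|G_+\|\le\|M_s\|$, so both sides are at most $\|M_s\|^2\le Cs^{15/4}$. Since $G_+^2$ is increasing, we also have $\|G_+\|\ge\|G_+\|_D$.

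Let $F=(G_+)^o$. It is odd, increasing, and supported in $B_{8s}$. Taking the odd part increases neither the norm nor the Dirichlet form. Equations (11) and (12) therefore give
$$\|F\|^2+t\,\mathcal E(F)\le Cs^{15/4},\qquad(F,M_s)\ge cs^{15/4}.\tag{13}$$

**Step 3: the observable responds to a distant boundary.** Set $R=32s$ and $\ell=\lfloor\delta s\rfloor$. By Eqs. (4) and (13),
$$\Big|\Big(F,\sum_{x\in B_s}\big(\sigma_x-E_{B_{2\ell}(x)}\sigma_x\big)\Big)\Big|\le C\delta^{7/8}s^{15/4}.$$
Fix $\delta$ so small that this is at most $(F,M_s)/2$, and choose $s_0$ so that $\ell\ge2$. Then some $x\in B_s$ satisfies
$$(E_{B_{2\ell}(x)}F,\sigma_x)=(F,E_{B_{2\ell}(x)}\sigma_x)\ge cs^{7/4}.$$
Apply Lemma 1 to the odd increasing function $\rho=E_{B_{2\ell}(x)}F$. Since $\langle\rho\rangle^+_{B_R}=\langle F\rangle^+_{B_R}$, we obtain
$$\langle F\rangle^+_{B_R}\ge cs^{15/8}.\tag{14}$$

**Step 4: summing over translations.** Let $F_x$ be the translate of $F$ by $x$, put $N'=L'^2$, and define
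$$\Phi=\sum_xF_x,\qquad\bar\Phi=\sum_xE_{B_R(x)}F_x,\qquad\bar M=\sum_xE_{B_R(x)}\sigma_x.$$
By Lemma 2 and Eq. (14), $\bar\Phi-cs^2\bar M$ is increasing. So is $\bar M$. Equation (2) then gives
$$cs^2[\bar M]_t\le[\bar\Phi]_t\le\sqrt{t\,\mathcal E(\Phi)}+\|\Phi-\bar\Phi\|.$$
In the expansions of $\mathcal E(\Phi)$ and $\|\Phi-\bar\Phi\|^2$, cross terms vanish for $|x-y|_\infty>2R+1$. Hence, by Eq. (13),
$$t\,\mathcal E(\Phi)+\|\Phi-\bar\Phi\|^2\le CN's^2\big(t\,\mathcal E(F)+\|F\|^2\big)\le CN's^{23/4}.$$
It follows that $[\bar M]_t^2\le CN's^{7/4}$. Equation (4) gives $\|M-\bar M\|^2\le CN's^{7/4}$, and the triangle inequality completes the proof. ∎

*Proof of Theorem 2.* For $t\le1$, Eq. (6) and $m_1\le C$ give $g_L(t)\asymp t\asymp g(t)$, which is Eq. (9).

Let $t\ge1$, so that $k_L(t)\ge c$. Choose the least integer $s\ge s_0$ with $k_L(t)\le\varepsilon s^{7/4}$. Then $s^{7/4}\le Ck_L(t)$. For any other size $L'$ there are three cases:

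- If $L<100s$, then $L^{7/4}\le Ck_L(t)$.
- If $L'<100s$, then Eq. (3) gives $k_{L'}(t)\le CL'^{7/4}\le Ck_L(t)$.
- Otherwise the Proposition gives $k_{L'}(t)\le Ck_L(t)$.

Thus, for all $L$ and $L'$,
$$\min\{k_{L'}(t),L^{7/4}\}\le Ck_L(t).\tag{15}$$
Letting $L'\to\infty$ proves the lower bound in Eq. (9). Letting $L\to\infty$ instead gives $k_{L'}(t)\le Cg(t)$. Together with $k_{L'}(t)\le CL'^{7/4}$, this is the upper bound.

Theorem 1(c) and Eq. (3) give $g(t)\le Ct^{7/8}$. Finally, the inverse gap on the torus is at most $L^{z_*}$ for some finite $z_*$ [4, Theorem 4.2]. Hence $g_L(L^{z_*})\ge c\langle M^2\rangle/N\ge cL^{7/4}$. By Eq. (9) and monotonicity in $t$, we get $g(t)\ge ct^{7/(4z_*)}$. ∎

### C. The second crossover and independent measurements

Fix a sufficiently small $\theta\in(0,1/2)$. Let $\tau_2(L)$ be the time at which $\mathrm{MSD}_M$ reaches the fraction $\theta$ of its plateau $2\langle M^2\rangle$. Constants may now depend on $\theta$.

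**Corollary.** *In two dimensions:*

*(a) $g(\tau_2)\asymp L^{7/4}$ and $\tau_2\ge cL^2$. For $t\le\tau_2$,*
$$-\ln\hat C_M(t)\asymp g(t)/L^{7/4}.$$

*(b) The limit $\alpha=\lim_{t\to\infty}\ln g(t)/\ln t$ exists if and only if $z_2=\lim_{L\to\infty}\ln\tau_2/\ln L$ exists. In that case $\alpha z_2=7/4$.*

*(c) The average of $M$ over any fixed sampling times in an equilibrium run of length $T$ has variance at least $\langle M^2\rangle/(2\lceil T/\tau_2\rceil)$.*

*Proof.* Equation (9) and $\langle M^2\rangle\asymp L^{15/4}$ give
$$1-\hat C_M(t)\asymp\min\{g(t)/L^{7/4},1\}.$$
For small $\theta$ this forces $g(\tau_2)\asymp L^{7/4}$. The rest of (a) follows from $g(t)\le Ct^{7/8}$ and $\hat C_M\ge1/2$ on $[0,\tau_2]$.

For (b), take logarithms in $g(\tau_2)\asymp L^{7/4}$. To pass from the times $\tau_2(L)$ to all times, use that $g$ is increasing.

For (c), divide the run into $n=\lceil T/\tau_2\rceil$ windows of length at most $\tau_2$. Let $p_i$ be the fraction of samples in window $i$. All time correlations of $M$ are nonnegative, and within a window they are at least $\langle M^2\rangle/2$. The variance is therefore at least
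$$\tfrac12\langle M^2\rangle\sum_ip_i^2\ge\frac{\langle M^2\rangle}{2n}.\qquad∎$$

The inverse gap $\tau_{\rm rel}$ satisfies $\hat C_M(t)\le e^{-t/\tau_{\rm rel}}$, so $\tau_{\rm rel}\ge\tau_2\ge cL^2$. On the two-dimensional torus this removes the logarithm from the bound of Ref. [5], and shows that the slowing down is carried by $M$ itself. It also gives $\alpha z\ge7/4$ if $z$ is defined through the gap. The pair $\alpha=3/4$, $z=13/6$ has product $13/8$, so it is impossible under either definition.

In three dimensions, the classical bound [16] follows from Jensen's inequality:
$$\hat C_M(t)\ge\exp\big(-2f_LNt/\langle M^2\rangle\big).$$
Decorrelation thus takes at least a time of order $\langle M^2\rangle/N$. The accepted static scaling of this quantity is $L^{\gamma/\nu}$ with $\gamma/\nu\approx1.96$, far above $L^{1.35}$.

Table I collects the comparison.

**Table I.** Estimates of Ref. [8] and the statements proved here. The entry for $\alpha$ applies if the exponent exists.

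| Quantity | Ref. [8] | This work |
|---|---|---|
| $z_1$, 2D | $0.45(5)$ | $0$ |
| $z_1$, 3D | $1.35(2)$ | $0$ |
| $\alpha$, 2D | $0.752(5)$ | $7/(4z_2)\le7/8$ |
| Independent samples of $M$ in time $T$, 2D | of order $T/L^{z_1}$ | at most $C(1+T/L^2)$ |

## IV. Summary and outlook

We have proved that the magnetization of the critical Ising model leaves ordinary diffusion at a time independent of system size. The positive values of $z_1$ in Ref. [8] must therefore be effective exponents of the sizes simulated.

In two dimensions, one function $g$ governs $\mathrm{MSD}_M$, up to constants, from a single sweep to saturation. The exponent relation proposed in Ref. [8] holds with $z_1=0$, where it reduces to the scaling prediction of Refs. [6,7]. Inserting the numerical value $2.1665$ for $z_2$ gives $\alpha\approx0.808$.

The practical consequence concerns sampling. A stretched-exponential form of $\hat C_M$ does not make closely spaced samples independent, because its exponent carries the small prefactor $L^{-7/4}$. Samples separated by $L^{1/2}$ sweeps have a correlation that tends to one as $L$ grows.

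Three questions are not settled here. We do not prove that $\alpha$ exists or compute its value. We show $\tau_2\le\tau_{\rm rel}$, but not that the two times have the same exponent. In three dimensions we prove Theorem 1 only, since the comparison of sizes uses planar crossing estimates. A substitute for Lemmas 1 and 2 would be the main ingredient in extending Eq. (9) to that case.
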